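# Tabular Kazhdan–Lusztig bases, finiteness of left cells, and affine cellularity beyond type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green proved that the Kazhdan–Lusztig basis of an extended affine Hecke algebra of type A is tabular. We determine all irreducible extended Coxeter groups of finite rank with this property. The main step proves a conjecture of Belolipetsky and Gunnells: an irreducible Coxeter group with finitely many left cells is finite, affine or universal. Tabularity fails in every affine type other than A. We show nevertheless that the affine Hecke algebras of Sp₂ₙ and SO₂ₙ₊₁ are affine cellular in every rank, while those of SO₂ₙ (n ≥ 2) are not.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\Omega$ be any group acting on it by diagram automorphisms. Let $H$ be the equal parameter Hecke algebra of $\widehat W=W\rtimes\Omega$ over $\mathcal A=\mathbb Z[v^{\pm1}]$. Call $W$ *universal* if $|S|\ge2$ and $m_{st}=\infty$ for all $s\neq t$.

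### Previous results

Using N. Xi's work [X1], Green [Gr, Theorem 3.4.5] proved that the Kazhdan–Lusztig (KL) basis is tabular when $W$ has type $\tilde A_{n-1}$, $n\ge3$, and $\Omega$ is the rotation group. To my knowledge, the best related results since then are the following.

* Koenig and C. Xi [KX] proved that the affine Hecke algebra of $GL_n$ is affine cellular. In other types, affine cellularity is known in rank two for generic parameters, which exclude equal parameters [GM], and for the lowest two-sided ideal [Gu].
* Bezrukavnikov and Ostrik [BO] described the asymptotic ring in all affine types by centrally extended sets. The central extensions cannot be removed [BDD].
* For finite $W$, Tubbenhauer [Tu, §3A] studied the related sandwich cellularity of the KL basis, with types $A$ and $I_2(\text{odd})$ as examples.
* Tabularity requires finitely many left cells. Affine Weyl groups have finitely many [L4]. Belolipetsky and Gunnells [BG, §4.2] conjectured that all other infinite irreducible Coxeter groups, except the universal ones, have infinitely many. This was known for special families, including right-angled polygon groups [Bel], groups with complete Coxeter graph [X2], and those treated in [BG].

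### New results

**Theorem A.** *Let $W$ be irreducible. The KL basis of $H$ is tabular if and only if either*

1. *$W$ has type $A_n$, $H_3$, or $I_2(m)$ with $m$ odd; or*
2. *$W$ has type $I_2(m)$ with $m$ even, has type $\tilde A_n$, or is universal, and $\Omega$ is transitive on $S$.*

*More generally, suppose that $\Omega$ preserves each irreducible component of $W$. The KL basis is tabular if and only if every component has one of these types and $\Omega$ is transitive on the product of the generating sets of the components listed in (2).*

**Theorem B** (the Belolipetsky–Gunnells conjecture). *An irreducible Coxeter group of finite rank has finitely many left cells if and only if it is finite, affine or universal. In all other cases the lowest two-sided cell already contains infinitely many left cells.*

For a connected complex reductive group $G$ with character lattice $X$ and Weyl group $W_0$, let $H(G)$ be the Hecke algebra of $X\rtimes W_0$ over $\mathcal A_{\mathbb C}=\mathbb C[v^{\pm1}]$.

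**Theorem C.** *For all $n\geq 1$, the algebras $H(Sp_{2n})$ and $H(SO_{2n+1})$ are affine cellular for the anti-involution $T_w\mapsto T_{w^{-1}}$. So are their specializations at every $v\in\mathbb C^\times$. For $n\ge2$, $H(SO_{2n})$ is not affine cellular for any anti-involution.*

Green's theorem is one case of Theorem A, and we use it in the proof. The finite case of Theorem A rests on published tables and is its least novel part.

## 2. A criterion for tabularity

### Standard facts

Normalize $(T_s-v)(T_s+v^{-1})=0$, so that $C_w\in T_w+\sum_{y<w}v^{-1}\mathbb Z[v^{-1}]T_y$. Write $C_xC_y=\sum h_{x,y,z}C_z$. Put $a(z)=\max_{x,y}\deg h_{x,y,z}$, and let $\gamma_{x,y,z}$ be the coefficient of $v^{a(z)}$ in $h_{x,y,z}$. The asymptotic ring $J$ has basis $(t_w)$ and product $t_xt_y=\sum\gamma_{x,y,z}t_z$. Inversion induces anti-involutions $*$ of $H$ and $J$.

The KL polynomials and the $h_{x,y,z}$ have nonnegative coefficients [EW], and $a$ is bounded [CH]. Hence Lusztig's properties P1–P15 hold [L7, Chapters 14–15]. We use the following standard facts; see also [L7, Chapter 18].

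**(F1)** If $x\le_{LR}y$ then $a(x)\ge a(y)$. If $x\le_Ry$ and $a(x)=a(y)$, then $x\sim_Ry$. Elements of a right cell have the same left descent set. The same statements hold with left and right exchanged.

**(F2)** Let $\mathcal D\subset W$ be the set of distinguished involutions. Each left cell contains exactly one $d\in\mathcal D$; call that cell $L_d$. The $t_d$ are orthogonal idempotents, and $Jt_d$ has basis $\{t_x:x\in L_d\}$. The element $t_d$ occurs in $t_xt_y$ exactly when $y=x^{-1}\in L_d$, and then with coefficient 1. Also $\gamma_{x,y,z}=\gamma_{z,y^{-1},x}$.

**(F3)** $J=\bigoplus J_c$, summed over the two-sided cells. Identify the cell bimodule $H_c$ with $\mathcal A\otimes J_c$ by $C_x\leftrightarrow t_x$. Then the left action of $H$ commutes with right multiplication by $J_c$.

**(F4)** Let $\tau(h)$ be the coefficient of $T_1$ in $h$. Modulo $v^{-1}\mathbb Z[v^{-1}]$, $\tau(v^{a(w)}C_w)$ is 1 if $w\in\mathcal D$ and 0 otherwise.

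**(F5)** The $a$-function of a standard parabolic subgroup $W_I$ is the restriction of that of $W$, so $J(W_I)$ is a subring of $J(W)$. If $W_I$ is finite, its longest element $w_I$ lies in $\mathcal D$, and $a(w_I)=\ell(w_I)$.

Since $C_{w\omega}=C_wT_\omega$, we have $J(\widehat W)=J(W)\rtimes\Omega$, and (F2)–(F4) extend to $\widehat W$. Its left cells are the sets $\Omega L_d$, and its two-sided cells are the sets $\Omega c\Omega$.

### Tabular bases

We recall [Gr, §1.1]. A *normalized table algebra* is a ring $\Gamma$ with a $\mathbb Z$-basis $B\ni1$, nonnegative structure constants, and an anti-involution $b\mapsto\bar b$ preserving $B$. One requires that the coefficient of $b''$ in $bb'$ equal that of $b$ in $b''\bar b'$.

The KL basis is *tabular* if the following hold.

* **(A1)** Its elements are labelled $C^b_{d,e}$. Here $\lambda$ runs over a finite poset, $d,e$ over a finite set $M(\lambda)$, and $b$ over the basis of a normalized table algebra $\Gamma(\lambda)$. The notation is extended linearly in $b$.
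* **(A2)** $C^b_{d,e}\mapsto C^{\bar b}_{e,d}$ is an anti-automorphism.
* **(A3)** $hC^b_{d,e}\equiv\sum_{d'}C_{d',e}^{r_h(d',d)b}$ modulo terms with smaller $\lambda$, where $r_h(d',d)\in\mathcal A\otimes\Gamma(\lambda)$ is independent of $b$ and $e$.
* **(A4)** The constant $\gamma$ is nonzero exactly on the triples $(C^b_{d,e},C^{b'}_{e,f},C^{b''}_{d,f})$ with $b''$ occurring in $bb'$. It equals 1 when $b=b'=b''=1$.
* **(A5)** There is a trace, invariant under (A2), which satisfies (F4) with the elements $C^1_{d,d}$ in place of $\mathcal D$.

### Links

Call $d,e\in\mathcal D$ *linked* in $W$ (or in $\widehat W$) if some $x$ in that group satisfies
$$t_xt_x^*=t_d,\qquad t_x^*t_x=t_e .$$
Multiplication by $t_x$ and by $t_x^*$ then gives mutually inverse maps between $t_eJ$ and $t_dJ$, and also between $Jt_d$ and $Jt_e$. These maps have nonnegative integer matrices, so they send basis elements to basis elements. In particular, linking is an equivalence relation.

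Write $d\approx e$ for linking in $W$. For a two-sided cell $c$ of $W$, put $\mathrm{Cl}(c)=(\mathcal D\cap c)/\!\approx$.

**Lemma 2.1.** *In $W$ or in $\widehat W$, the elements $d,e$ are linked if and only if their left cell modules are isomorphic by a basis-preserving map.*

*Proof.* If $x$ is a link, right multiplication by $t_x$ is such an isomorphism, by (F3).

Conversely, let $f$ be such an isomorphism. The largest degree of a matrix entry of any $C_w$ on the cell module of $d$ is $a(d)$. The coefficients in that degree give the action of $t_w$. So $f$ induces a $J$-linear bijection $Jt_d\to Jt_e$. Write $f(t_d)=t_x$ and $f^{-1}(t_e)=t_y$. Then $t_xt_y=t_d$ and $t_yt_x=t_e$, and $y=x^{-1}$ by (F2). ∎

**Proposition 2.2.** *The KL basis of $H$ is tabular if and only if $\mathcal D$ is finite and, for each two-sided cell $c$ of $W$, the stabilizer of $c$ in $\Omega$ is transitive on $\mathrm{Cl}(c)$.*

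*Proof.* An element $x\omega$ links $d$ to $e$ exactly when $x$ links $d$ to $\omega(e)$. So the transitivity condition says that any two distinguished involutions in a two-sided cell of $\widehat W$ are linked in $\widehat W$.

Suppose the basis is tabular. By [Gr, Lemma 1.2.5 and Corollary 1.2.6], there are finitely many left cells, and those with the same $\lambda$ afford the same based module. By (A2) and (A3), $\lambda$ is constant on two-sided cells. Now apply Lemma 2.1.

For the converse we follow [X1, §2.3] and [Gr, §3.4]. Let $\lambda$ run over the two-sided cells of $\widehat W$, ordered by $\le_{LR}$, and put $M(\lambda)=\mathcal D\cap\lambda$. Fix $o\in M(\lambda)$. By (F2), $\Gamma(\lambda)=t_oJt_o$ is a normalized table algebra.

Choose basis elements $u_d$ with $u_du_d^*=t_d$ and $u_d^*u_d=t_o$. Then
$$\mathrm{Mat}_{M(\lambda)}(\Gamma(\lambda))\longrightarrow J_\lambda,\qquad E_{de}\otimes b\longmapsto u_d\,b\,u_e^* \tag{1}$$
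is a ring isomorphism preserving bases and anti-involutions. Put $C^b_{d,e}=C_w$ when $t_w=u_dbu_e^*$.

Axioms (A1), (A2) and (A4) follow from (1), and (A5) follows from (F4). By (F3), $h\cdot u_d$ lies in $\mathcal A\otimes Jt_o$, so it has the form $\sum_{d'}u_{d'}r_h(d',d)$. Also $h\cdot(u_dbu_e^*)=(h\cdot u_d)bu_e^*$. This is (A3). ∎

## 3. Proof of Theorem B

Put $N=\max a$ and $c_0=\{w\in W:a(w)=N\}$. Let $x\in W$ and $y\in c_0$. By positivity, some $C_z$ occurs in $C_xC_y$. Then $z\le_Rx$ and $z\sim_Ly$, and if $x\in c_0$ then also $z\sim_Rx$. So $c_0$ is the lowest two-sided cell, as is well known. We will not need the value of $N$.

Let $\Phi$ be the root system of the geometric representation. For a finite set $\Psi\subset\Phi$, put
$$P(\Psi)=\{y\in W: y^{-1}\Psi\subset\Phi^+\}.$$
Note that $P(g\Psi)=gP(\Psi)$. A *ball of radius $r$* is a set $\{yh:\ell(h)\le r\}$.

**Lemma 3.1.** *For each right cell $R\subset c_0$ there is a finite set of roots $\beta$ such that the signs of the roots $y^{-1}\beta$ determine whether $y\in R$.*

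*Proof.* Let $d\in R\cap\mathcal D$. Let $\mathcal L$ be the $\mathbb Z[v^{-1}]$-span of the $T_w$, which is also that of the $C_w$. We have $\mathcal L\mathcal L\subset v^N\mathcal L$ and $T_w-C_w\in v^{-1}\mathcal L$. Therefore $T_dT_y\equiv C_dC_y$ modulo $v^{N-1}\mathcal L$.

The product $t_dt_y$ equals $t_y$ for $y\in R$ and is zero otherwise. Hence
$$y\in R\iff T_dT_y\notin v^{N-1}\mathcal L. \tag{2}$$

Now $T_sT_{uy}$ equals $T_{suy}$ if $y^{-1}u^{-1}\alpha_s>0$, and equals $T_{suy}+(v-v^{-1})T_{uy}$ otherwise. Expanding along a reduced word for $d$ gives $T_dT_y=\sum_ug_uT_{uy}$. The coefficients $g_u$ depend only on the signs of the roots $y^{-1}(u'^{-1}\alpha_s)$ with $\ell(u')<\ell(d)$ and $s\in S$. The lemma follows from (2). ∎

We use Qi's theorem [Qi]: *a finite index subgroup of an irreducible, infinite, non-affine Coxeter group has trivial centre and is not a direct product of two nontrivial subgroups.*

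**Lemma 3.2.** *Let $W$ be irreducible, infinite and non-affine. If $P(\Psi)$ is infinite, it contains balls of every radius.*

*Proof.* Take a counterexample with $|\Psi|$ minimal, so that $P(\Psi)$ contains no ball of some radius $r$. Clearly $\Psi\neq\emptyset$. Put $\Sigma=\{y^{-1}\beta:y\in P(\Psi),\ \beta\in\Psi\}$.

*Case 1: $\Sigma$ is infinite.* Choose $y_n\in P(\Psi)$ such that each sequence $y_n^{-1}\beta$ ($\beta\in\Psi$) is either constant or eventually leaves every finite set, with at least one of the second kind. Let $\Psi_0$ be the set of constant values.

Then $|\Psi_0|<|\Psi|$, and $P(\Psi_0)\supset y_n^{-1}P(\Psi)$ is infinite. By minimality, $P(\Psi_0)$ contains a ball $B$ of radius $r$. As $B$ is finite, $B\subset P(\{\alpha\})$ for all but finitely many positive roots $\alpha$. So $B\subset P(y_n^{-1}\Psi)$ for large $n$. Thus $y_nB\subset P(\Psi)$, a contradiction.

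*Case 2: $\Sigma$ is finite.* Translating $\Psi$ does not change $\Sigma$, so we may assume $\Psi\subset\Phi^+$. Let $Z$ be the pointwise stabilizer of $\Psi$ in $W$. The tuple $(y^{-1}\beta)_{\beta\in\Psi}$ determines the coset $Zy$. Hence $P(\Psi)\subset ZE$ for a finite set $E$, and $Z$ is infinite.

Let $W_\Psi\ne1$ be generated by the reflections $s_\beta$, $\beta\in\Psi$. It commutes with $Z$. A shortest element $y$ of a coset $W_\Psi w$ satisfies $\ell(s_\beta y)>\ell(y)$ for all $\beta\in\Psi$, so it lies in $P(\Psi)$. Thus $W=W_\Psi ZE$, and the subgroup $W_\Psi Z$ has finite index.

Its central subgroup $W_\Psi\cap Z$ is trivial by Qi's theorem. So it equals $W_\Psi\times Z$, which contradicts the same theorem. ∎

*Proof of Theorem B.* Affine groups have finitely many left cells [L4, II, Theorem 2.2]. In a universal group every element has a unique reduced word. So $W\setminus\{1\}$ is one two-sided cell, with $a=1$, whose left cells are determined by the last letter [L2, 3.8].

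Now let $W$ be irreducible, infinite and non-affine. Suppose that $c_0$ contains finitely many left cells, and hence finitely many right cells. By Lemma 3.1, $W\setminus c_0$ is a finite union of sets $P(\Psi)$.

Fix $g\in c_0$. For any $y$, the Demazure product of $y$ and $g$ has the form $yh$ with $\ell(h)\le\ell(g)$. It also has the form $y'g$ with $\ell(y'g)=\ell(y')+\ell(g)$. So it is $\le_Lg$ and lies in $c_0$. Thus every ball of radius $\ell(g)$ meets $c_0$. By Lemma 3.2, *the set $W\setminus c_0$ is finite.*

Suppose $W$ is not universal. Then $N\ge2$ by (F5). An infinite dihedral standard parabolic subgroup has $a\le1$, so it would lie in $W\setminus c_0$. Hence all $m_{st}$ are finite.

By [Se, I.6.5, Corollary 2], every action of $W$ on a tree without inversions then has a fixed point. By Stallings' theorem [St], $W$ has one end. So, after the finite set $W\setminus c_0$ is deleted from the Cayley graph, one component contains all but finitely many elements of $W$.

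By (F1), adjacent elements $w,ws$ of $c_0$ lie in one right cell, so they have the same left descent set. Therefore all but finitely many elements of $W$ have the same left descent set. This is impossible, because $w$ and $sw$ never do. ∎

## 4. Proof of Theorem A

Until §4.4, $W$ is irreducible. Write $\mathrm{Aut}$ for its group of diagram automorphisms.

For finite $W$, Lusztig's isomorphism $\mathbb C\otimes J\cong\mathbb C[W]$ takes $\mathbb C\otimes Jt_d$ to the left cell representation $[L_d]$. So $t_dJt_e$ has rank $\dim\mathrm{Hom}_W([L_d],[L_e])$; see [L7, Chapters 20–21].

### 4.1. The listed types

**Lemma 4.1.** *If $\ell(w_I)=\ell(w_K)=N$ and $w_I\approx w_K$, then $I=K$.*

*Proof.* Let $t_xt_x^*=t_{w_I}$ and $t_x^*t_x=t_{w_K}$. Then $x\sim_Lw_K$, so $x$ has right descent set $K$ and $C_x\in HC_{w_K}$.

We have $C_{w_K}^2=pC_{w_K}$ with $p$ bar-invariant of degree $N$. So each nonzero $h_{x,x^{-1},z}$ is $p$ times a nonzero bar-invariant Laurent polynomial, and has degree at least $N$. For such $z$, therefore, $t_z$ occurs in $t_xt_x^*$. Hence $C_xC_{x^{-1}}\in\mathcal AC_{w_I}$.

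At $v=1$, the group element $x$ occurs in $C_xC_{x^{-1}}$, by positivity. So $x\in W_I$ and $K\subset I$. The reverse inclusion follows by symmetry. ∎

**Proposition 4.2.** *For the types in Theorem A, $\mathrm{Aut}$ stabilizes every two-sided cell $c$. For those in (1), each $\mathrm{Cl}(c)$ is a point. For those in (2), each $c$ admits an $\mathrm{Aut}$-equivariant surjection $S\to\mathrm{Cl}(c)$, and this is bijective for at least one $c$.*

*Proof.* **Type $A$.** Left cells in one two-sided cell have isomorphic $W$-graphs [KL, Theorem 1.4], so Lemma 2.1 applies. Each two-sided cell contains some $w_I$ and is determined by the type of $W_I$. It is therefore $\mathrm{Aut}$-stable.

**Type $I_2(m)$.** The two-sided cells are $\{1\}$, $\{w_0\}$ and $L_s\cup L_t$. The $W$-graphs of $L_s$ and $L_t$ are paths on $m-1$ vertices with alternating descents, starting with $s$ and with $t$ respectively. They are isomorphic exactly when $m$ is odd.

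**Type $H_3$.** Here $\mathrm{Aut}=1$. We use the following data ([Ma, §5.1], [GP, Appendix C]). In each two-sided cell, all left cells afford the same character. It is either irreducible or a sum $\chi_1+\chi_2$ of two distinct irreducibles. In the second case, the leading coefficients $f_{\chi_1},f_{\chi_2}$ of the Schur elements are $2,2$ or $(5\pm\sqrt5)/2$.

In the irreducible case all $t_dJt_e$ have rank one, so every element of the cell is a link.

Otherwise $t_dJt_d$ has a basis $\{1,b\}$ with $b^2=1+kb$ and $k\geq0$. Let $\xi_1,\xi_2$ be the roots of this equation. The trace on $J$ which sums the coefficients of the $t_e$, $e\in\mathcal D$, equals $\sum f_\chi^{-1}\chi$ [L7, Chapter 20]. Evaluating it at $1$ and $b$ gives $f_{\chi_i}=1+\xi_i^2$. Hence $k^2+4=f_{\chi_1}+f_{\chi_2}\le5$, and $k\le1$.

On the rank two module $t_dJt_e$, the element $b$ has eigenvalues $\xi_1,\xi_2$, and so trace $k\le 1$. Its diagonal entry at some basis element $t_x$ is therefore zero. By (F2), $b$ does not occur in $t_xt_x^*$, so $t_xt_x^*=t_d$.

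Then $t_x^*t_x=t_e+k'b'$ is idempotent, where $b'$ is the other basis element of $t_eJt_e$. Comparing coefficients of $t_e$ gives $k'=0$. Thus $d\approx e$.

**Universal groups.** Here $N=1$ and $\mathcal D\cap c_0=S$. Apply Lemma 4.1. This case includes $\tilde A_1$.

**Type $\tilde A_{n-1}$, $n\ge3$.** The two-sided cells $c_\mu$ are indexed by partitions of $n$. The cell $c_\mu$ contains $w_I$ whenever $W_I$ has the type of the Young subgroup $\mathfrak S_\mu$ [Sh]. So it is $\mathrm{Aut}$-stable.

Fix $s\in S$. The elements $w_I$ of type $\mu$ with $s\notin I$ lie in one two-sided cell of $W_{S\setminus\{s\}}\cong\mathfrak S_n$. They are linked there, and hence in $W$ by (F5). Sending $s$ to their class defines an equivariant map $S\to\mathrm{Cl}(c_\mu)$.

By Green's theorem and Proposition 2.2, the rotation group is transitive on $\mathrm{Cl}(c_\mu)$. So the map is onto. For $\mu=(n)$ it is injective by Lemma 4.1, since $N=\binom n2$ [L4, I]. ∎

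### 4.2. The other finite types

By Lemma 2.1, tabularity forces the left cells in a two-sided cell of $W$ to have equal size, whatever $\Omega$ is. Each row below gives the different sizes of two left cells in one two-sided cell ([L1], [L5], [Al]). Sums display the degrees of the irreducible constituents.

| Type | First cell | Second cell |
|---|---|---|
| $B_n$, $n\ge3$ | $n+1$ | $n+(n-1)$ |
| $D_n$, $n\ge4$ | $n(n-2)+\frac{n(n-1)}2$ | $n(n-2)+\frac{n(n-3)}2$ |
| $E_6$ | $80+60+10$ | $80+60+90$ |
| $E_7$ | $56+21$ | $56+35$ |
| $E_8$ | $112+28$ | $112+84$ |
| $F_4$ | 47 elements | 72 elements |
| $H_4$ | 326 elements | 392 elements |

So none of these types gives a tabular basis.

### 4.3. The other affine types

Let $W$ be affine, not of type $\tilde A$, with special node $s_0$. Let $W^e=W\rtimes\Omega_0$ be the extended affine Weyl group of the simply connected group. Then $\mathrm{Aut}=\Omega_0\cdot\mathrm{Stab}(s_0)$.

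Call $d\in\mathcal D$ *canonical* if its descent set lies in $\{s_0\}$. Each two-sided cell of $W^e$ contains exactly one canonical $d$ [LX]. For this $d$, the based ring $t_dJ(W^e)t_d$ is the representation ring $R(F)$ of a reductive group $F$ ([Be]; see [BO, §4.3]).

Suppose the KL basis is tabular for some $\Omega$. By Proposition 2.2, each $d\in\mathcal D$ is linked in $W$ to an $\mathrm{Aut}$-translate of a canonical involution. Since $\mathrm{Stab}(s_0)$ preserves canonicity, $d$ is linked in $W^e$ to the canonical involution of its own two-sided cell.

By (1), every $J_\lambda(W^e)$ is then a matrix ring over some $R(F)$, compatibly with bases and $*$. In particular, for $x\in L_d^{-1}$, the element $t_xt_x^*$ of $t_dJ(W^e)t_d\cong R(F)$ has the form $V\otimes V^*$. *Its dimension is therefore a perfect square.*

Now $W$ has a standard parabolic subgroup of type $B_2$, $G_2$ or $D_4$. By (F5) we may compute in it.

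* In $B_2$ we have $t_{st}t_{ts}=t_s+t_{sts}$ and $t_{sts}^2=t_s$. The dimension is 2.
* In $G_2$ we have $t_{st}t_{ts}=t_s+t_{sts}$, $\ t_{sts}^2=t_s+t_{sts}+t_{ststs}$ and $t_{ststs}^2=t_s$. So $t_{sts}$ has dimension 2, and $t_{st}t_{ts}$ has dimension 3.
* In $D_4$, take left cells $L_d,L_e$ with constituents of degrees $8+6$ and $8+2$. Then $t_dJ(D_4)t_d$ has a basis $\{1,b\}$ with $b^2=1+kb$, and $t_dJ(D_4)t_e=\mathbb Zt_x$. Write $bt_x=jt_x$ with $j\geq 0$. Then $j^2=1+kj$, so $j=1$ and $k=0$. By (F2), $t_xt_x^*=1+b$, which has dimension 2.

Each case is a contradiction.

### 4.4. Conclusion

For irreducible $W$, Proposition 2.2 and Theorem B leave only finite, affine and universal groups. Sections 4.2 and 4.3 remove the unlisted ones. Propositions 2.2 and 4.2 decide the rest.

For a product of Coxeter groups, the cells, $\mathcal D$, $J$ and linking are all computed componentwise. Thus $\mathrm{Cl}(\prod c_i)=\prod\mathrm{Cl}(c_i)$. Taking all but one $c_i$ equal to $\{1\}$ shows that each component must have a listed type. Proposition 4.2 then turns the criterion of Proposition 2.2 into the stated transitivity condition. ∎

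## 5. Proof of Theorem C

We use [KX, Definition 2.1] in matrix form. An algebra with anti-involution $*$ is *affine cellular* if it has a finite chain of $*$-stable ideals, split by $*$-stable submodules, whose layers satisfy the following conditions.

* Each layer is identified with $\mathrm{Mat}_n(B)$ for a finitely generated commutative algebra $B$.
* The algebra acts on the left and right by left and right multiplication by matrices.
* The map $*$ acts as transposition composed with an involution of $B$.

In our construction the involution of $B$ is the identity. We first build such a chain in $\mathbb C\otimes J_c$ and then transfer it to $H(G)$.

Let $G=Sp_{2n}$ or $SO_{2n+1}$, and let $c$ be a two-sided cell of $X\rtimes W_0$. Let $F$ be the reductive centralizer in $G$ of the corresponding unipotent element.

Reductive centralizers in $Sp_{2n}$ and $O_{2n+1}$ are products of orthogonal and symplectic groups [CM, §6.1]. In $O_{2n+1}$, some odd Jordan block size has odd multiplicity $m$. Passing to $SO_{2n+1}$ replaces that factor $O_m=SO_m\times\{\pm1\}$ by $SO_m$, up to isomorphism. So *$F$ is a product of groups $O_m$, $Sp_{2m}$ and $SO_{2m+1}$.*

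### 5.1. The asymptotic ring as an endomorphism ring

We use [BO, Theorem 4 and §5.1]. There is a finite $F$-set $Y$, with equivariantly given central extensions
$$1\to\mathbb C^\times\to\tilde F_y\to F_y\to1$$
of its stabilizers, such that $J_c$ is the convolution ring of twisted equivariant vector bundles $\mathcal E$ on $Y\times Y$. The fibre $\mathcal E_{y,y'}$ is a representation of $\tilde F_y\times_F\tilde F_{y'}$ of central weight $(1,-1)$. The $t_w$ correspond to the irreducible bundles. By (F2), $*$ sends a bundle to its transposed dual.

For $s\in F_y$, let $\mathcal L_y(s)$ be the line of homogeneous functions of degree one on the fibre of $\tilde F_y$ over $s$. The spaces
$$V_s=\bigoplus_{y\in Y^s}\mathcal L_y(s)$$
form a conjugation-equivariant algebraic vector bundle $V$ on $F$. Inversion gives a perfect pairing of $\mathcal L_y(s)$ with $\mathcal L_y(s^{-1})$, and hence of $V_s$ with $V_{s^{-1}}$.

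The trace of $s$ on $\mathcal E_{y,y'}$ lies in $\mathrm{Hom}(\mathcal L_{y'}(s),\mathcal L_y(s))$. This character map, which goes back to Lusztig in the untwisted case, gives
$$\mathbb C\otimes J_c\ \cong\ \mathrm{End}_F(V). \tag{3}$$

Indeed, it is multiplicative because only intermediate points fixed by $s$ contribute to the trace on a convolution. It is bijective on each orbit in $Y\times Y$, because the irreducible characters of a reductive group form a basis of its regular class functions. Under (3), $f^*(s)$ is the adjoint of $f(s^{-1})$.

### 5.2. Trivializing $V$

Let $F'\to F$ be the product of the covers $\mathrm{Pin}_m\to O_m$ ($m\ge2$) and $\mathrm{Spin}_m\to SO_m$ ($m\ge3$), with the identity on the other factors. Its kernel $Q$ is central and lies in the identity component $F'^\circ$. Put $\pi=F/F^\circ$. Then $\Pi=\pi\times Q$ is an elementary abelian 2-group.

**Lemma 5.1.** *The map $F'^\circ\to F_y$ has an $F_y$-equivariant lift to a homomorphism $\iota_y:F'^\circ\to\tilde F_y$.*

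*Proof.* The group $F'^\circ$ is the product of a simply connected semisimple group and copies of $\mathrm{Spin}_2$. The first factor lifts uniquely, and hence equivariantly.

The preimage in $\tilde F_y$ of a factor $SO_2$ is a normal two-dimensional torus, which is central in $\tilde F_y^\circ$. The group $F_y$ acts on its cocharacter lattice through a finite group. It fixes the sublattice coming from $\mathbb C^\times$ and acts on the quotient $\mathbb Z$ by a sign $\epsilon$. Elements with $\epsilon=1$ act unipotently, and hence trivially.

Let $\mu$ lift a generator of the quotient. If $\epsilon$ is trivial, take the cocharacter $2\mu$. Otherwise take $\mu-x\mu$, where $\epsilon(x)=-1$. This gives an equivariant lift of $\mathrm{Spin}_2\to SO_2$. The lifts of the factors commute, so they combine. ∎

Choose $\iota_y$ for orbit representatives and transport it by $F$. Its graph is a normal subgroup of $\tilde F_y\times_FF'$. The quotient $\tilde\pi_y$ is a central extension of $F_y/F^\circ$, and $\tilde F_y\times_FF'$ is its pullback.

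Fix $g\in\pi$, and let $F_g$ and $F'_g$ be the corresponding components. They are stable under conjugation and inversion. For $y\in Y^g$, let $U_y$ be the line of homogeneous functions of degree one on the fibre of $\tilde\pi_y$ over $g$. Then the pullback of $V$ to $F'_g$ is the trivial bundle with fibre $U=\bigoplus U_y$.

Conjugation acts on $U$ through $\pi$. Translation by $q\in Q$ acts on $U_y$ by the sign $\iota_y(q)$. So $U$ is a $\Pi$-module.

Since $g=g^{-1}$, the pairing becomes a constant, nondegenerate, $\Pi$-invariant form on $U$. It is symmetric because the lines $U_y$ are mutually orthogonal. Hence $U$ has an orthonormal basis of $\Pi$-eigenvectors, with characters $\chi_i$ say.

Put $R=\mathcal O(F'_g)^{F^\circ}$ and $(\sigma f)(s)=f(s^{-1})$. The direct factor of (3) belonging to $g$ is now
$$(R\otimes\mathrm{End}\,U)^\Pi=\bigoplus_{i,j}R_{\chi_i\chi_j}E_{ij},\qquad (fE_{ij})^*=\sigma(f)E_{ji}, \tag{4}$$
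where $R_\chi$ denotes the $\chi$-eigenspace.

### 5.3. The ring $R$

Put $Z=R^\Pi=\mathcal O(F_g)^F$. For a set $I$ of indices, write $a_I=\prod_{k\in I}a_k$, and similarly $\delta_I$.

**Lemma 5.2.** *There are $\Pi$-eigenvectors $a_1,\dots,a_r\in R$, with $\mathbb F_2$-independent characters, such that $R=\bigoplus_IZa_I$. Each $\delta_k=a_k^2\in Z$ is a non-zero-divisor modulo any set of the other $\delta_l$. Moreover $\sigma$ fixes $Z$ pointwise, and $\sigma(a_k)=\pm a_k$.*

*Proof.* The first two assertions are preserved by tensor products over $\mathbb C$. So we may treat one factor of $F$ at a time.

* For $Sp_{2m}$, $O_1$ and $SO_1$, the group $\Pi$ acts trivially. Take $r=0$.
* For $SO_m$ or $O_m$ with $m\ge3$ odd, each component of $F'$ contains a central element. Translation by it identifies $R$ with the polynomial ring in the fundamental characters of $\mathrm{Spin}_m$. Here $\pi$ acts trivially, and $Q$ negates only the spin character. Take that character as $a_1$.
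* For the identity component of $O_m$ with $m$ even, take $a_1,a_2=\Delta_+\pm\Delta_-$, where $\Delta_\pm$ are the half-spin characters. The group $Q$ negates both, and $\pi$ negates only $a_2$. If $m\ge4$, then $R$ is a polynomial ring in $a_1$, $a_2$ and $\Pi$-invariant generators. If $m=2$, then $R=\mathbb C[a_1,a_2]/(a_1^2-a_2^2-4)$. Both rings have the required properties.
* For the other component of $O_m$ with $m$ even, $\Pi$ acts trivially on $R$, and we take $r=0$. For $\pi$, this holds because each $s\in F'_g$ centralizes itself. For $Q$, it holds because conjugation by the Clifford element $e_1\cdots e_m\in\mathrm{Spin}_m$ negates all odd elements.

Every semisimple element of $F$ is conjugate to its inverse, so $\sigma$ fixes $Z$. Then $\sigma(a_k)^2=a_k^2$ in the domain $R$, which gives $\sigma(a_k)=\pm a_k$. ∎

### 5.4. The cell chain

Group the indices in (4) by the coset of $\chi_i$ modulo the characters of the $a_I$. This splits (4) into $*$-stable direct factors
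$$E=\bigoplus_{i,j}Z\,a_{I_i\triangle I_j}E_{ij},$$
where $I_i\subset\{1,\dots,r\}$ and $\triangle$ is symmetric difference. For $K\subset I_i\cap I_j$, put
$$m^K_{ij}=a_{I_i\setminus K}\,\sigma(a_{I_j\setminus K})E_{ij}=\pm\,\delta_{(I_i\cap I_j)\setminus K}\,a_{I_i\triangle I_j}E_{ij}.$$
These elements span $E$ over $Z$, and $(m^K_{ij})^*=m^K_{ji}$.

Order the subsets $K$ linearly, refining inclusion. Let $E_{\le K}$ be the $Z$-span of the $m^{K'}_{ij}$ with $K'\le K$, and define $E_{<K}$ similarly.

Define $z\in Z$ by $a_{I_l\triangle I_i}\,a_{I_i\setminus K}=z\,a_{I_l\triangle K}$. It does not depend on $j$, and
$$(a_{I_l\triangle I_i}E_{li})\,m^K_{ij}=\begin{cases}z\,m^K_{lj}&\text{if }K\subset I_l,\\ \pm z\,m^{K\cap I_l}_{lj}&\text{otherwise.}\end{cases} \tag{5}$$
So $E_{\le K}$ is a $*$-stable left ideal, and hence a two-sided ideal.

We claim that the annihilator in $Z$ of $m^K_{ij}$ modulo $E_{<K}$ is $\mathfrak a_K=(\delta_k:k\in K)$. Put $T=I_i\cap I_j$. The annihilator consists of the $z'\in Z$ with
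$$z'\delta_{T\setminus K}\in(\delta_{T\setminus K'}:K'\subset T,\ K'<K).$$
It contains $\delta_k$ for $k\in K$, as we see by taking $K'=K\setminus\{k\}$. Conversely, no $K'<K$ contains $K$, so the ideal on the right lies in $\mathfrak a_K$. By Lemma 5.2, $\delta_{T\setminus K}$ is a non-zero-divisor modulo $\mathfrak a_K$. This proves the claim.

Thus $E_{\le K}/E_{<K}$ is the space of square matrices over $Z/\mathfrak a_K$ indexed by $\{i:K\subset I_i\}$. By (5), $E$ acts on the left by matrix multiplication. The map $*$ is transposition, so the same holds on the right. Discard the zero layers. Over $\mathbb C$, $*$-stable complements exist. Hence $\mathbb C\otimes J_c$ is affine cellular.

### 5.5. Transfer to the Hecke algebra

As in [Gr] and [KX], we use (F3). The ring $J_c$ has an identity $1_c$. So $h\in H(G)$ acts on $H_c=\mathcal A_{\mathbb C}\otimes J_c$ as left multiplication by $h\cdot1_c$. The identification also respects $*$.

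The chain of §5.4 therefore gives a chain of sub-bimodules of $H_c$. Its layers have the required form, with $B=\mathcal A_{\mathbb C}\otimes Z/\mathfrak a_K$. Concatenate these chains along a linear order refining $\le_{LR}$. This is an affine cell chain of $H(G)$.

The chain is split over $\mathcal A_{\mathbb C}$, so it specializes at every $v\in\mathbb C^\times$.

### 5.6. The obstruction for $SO_{2n}$

Let $G$ be any connected reductive group, with maximal torus $T$. We show that *if $H(G)$ is affine cellular, then $T/W_0$ is smooth.*

We use the following facts from [L6, §§3 and 5]. The algebra $H(G)$ is free of finite rank over its Bernstein subalgebra $\mathcal O=\mathcal A_{\mathbb C}[X]$. Its centre is $\mathcal Z=\mathcal O^{W_0}$. Over $\mathcal K=\mathrm{Frac}\,\mathcal Z$, it becomes central simple of degree $|W_0|$.

Let $I\cong\mathrm{Mat}_m(B)$ be the first nonzero ideal of a cell chain. An element of $\mathcal Z$ acts in the same way on both sides, so it acts by a scalar matrix. Thus $B$ is a $\mathcal Z$-algebra. It is finite and torsion-free over $\mathcal Z$, because $I$ is.

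The algebra $B\otimes\mathcal K$ acts faithfully by bimodule endomorphisms on $I\otimes\mathcal K=H(G)\otimes\mathcal K$. So $B\otimes\mathcal K=\mathcal K$ and $m=|W_0|$. Since $\mathcal Z$ is normal, $B=\mathcal Z$.

The column module $B^m$ is now a rank one $\mathcal O$-module which is free over $\mathcal Z$. It is therefore reflexive over $\mathcal O$. As $\mathcal O$ is factorial, it is isomorphic to $\mathcal O$. So the regular ring $\mathcal O$ is free over $\mathcal Z$, and $\mathcal Z$ is regular. Hence $T/W_0$ is smooth.

For $SO_{2n}$, write $T=\{(z_1,\dots,z_n)\}$, and put $x_i=z_i+z_i^{-1}$ and $\eta=\prod(z_i-z_i^{-1})$. In the coordinates given by $\eta$ and the elementary symmetric functions of the $x_i$, the quotient $T/W_0$ is the hypersurface
$$\eta^2=\prod(x_i-2)\cdot\prod(x_i+2).$$
For $n\ge2$ the two factors on the right have a common zero, and the hypersurface is singular there. This completes the proof of Theorem C. ∎
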